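# Sharp radial reduction for Caffarelli–Kohn–Nirenberg inequalities in rearrangement-invariant spaces, for all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inequality $\||x|^{-b}f\|_Y\le C\||x|^{-a}\nabla f\|_X$ for arbitrary rearrangement-invariant spaces $X,Y$ on $\mathbb R^n$. For $b\ge0$, Martín and Ortiz characterized it by a Hardy operator and proved that the best constant is at most twice the radial one. They left open whether the two constants are equal, and what happens for $b<0$. We answer both questions. For $a\le b$, the constants are equal for all $X,Y$ exactly when $b\ge0$ or $b-a\ge1$. The Hardy criterion holds for all $a\le b$ except on the half-line $a=b<0$, where it fails and where we find the correct criterion. The main tool is a new symmetrization theorem for non-increasing log-convex radial weights.

## 1. Introduction

Throughout, $n\ge2$, $B_r$ is the open ball of radius $r$ about the origin, and $\omega=|B_1|$. The spaces $X,Y$ are rearrangement-invariant (r.i.) Banach function spaces on $\mathbb R^n$ in the sense of [BS], so they have the Fatou property. Their representation spaces on $(0,\infty)$ are $\overline X,\overline Y$.

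For $a,b\in\mathbb R$ put $\delta=b-a$, and consider
$$
\big\||x|^{-b}f\big\|_Y\le C\,\big\||x|^{-a}\nabla f\big\|_X,\qquad f\in C_c^\infty(\mathbb R^n). \tag{1}
$$
Let $C_{a,b}\in(0,\infty]$ be the best constant in (1), and let $C^{\rm rad}_{a,b}\le C_{a,b}$ be the best constant for radial $f$. Define
$$
H_{a,b}k(t)=t^{-b/n}\int_t^\infty k(s)\,s^{(a+1)/n-1}\,ds .
$$

### Previous results

For Lebesgue spaces, (1) is due to Caffarelli, Kohn and Nirenberg [CKN]. Whether $C_{a,b}=C_{a,b}^{\rm rad}$ in that scale has been studied extensively [CW, FS, HK, CM, ABCMP]. The exact symmetry region was found by Dolbeault, Esteban and Loss [DEL] for $X=L^2$, and recently by Fan, Li and Zhang [FLZ] for $X=L^p$, $1<p<n$. These results concern Lebesgue norms, for which a weight can be absorbed into the measure.

For general r.i. spaces, the best known results are those of Martín and Ortiz [MO], who also survey earlier work in Lorentz and Orlicz spaces. They show that (1) forces $a\le b$. For $a\le b$ and $b\ge0$ they prove:

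* Inequality (1) holds if and only if $H_{a,b}:\overline X\to\overline Y$ is bounded [MO, Theorem 3.3].
* One has $C_{a,b}\le2C_{a,b}^{\rm rad}$, and $C_{a,b}=C_{a,b}^{\rm rad}$ if $a\le0$ or $\delta\ge1$ [MO, Proposition 3.8]. In the remaining range their bound has an explicit factor in $(1,2]$.

They leave two questions open. Does the characterization extend to $b<0$ [MO, Introduction]? Is $C_{a,b}=C^{\rm rad}_{a,b}$ when $a>0$ and $\delta<1$ [MO, Remark 3.9]?

### New results

**Theorem 1.** *Let $a\le b$.*

**(i)** *If $b\ge0$ or $\delta\ge1$, then for all $X,Y$,*
$$
C_{a,b}=C_{a,b}^{\rm rad}=\frac{\|H_{a,b}\|_{\overline X\to\overline Y}}{n\,\omega^{(1-\delta)/n}} .
$$

**(ii)** *If $b<0$ and $0<\delta<1$, then for all $X,Y$,*
$$
C_{a,b}\le\frac{K(n,b)}{\delta}\,C_{a,b}^{\rm rad}.
$$
*For each fixed $b<0$, the order $1/\delta$ is optimal as $\delta\downarrow0$. Moreover, $C^{\rm rad}_{a,b}<C_{a,b}<\infty$ for $X=L^{n/(1-\delta)}$, $Y=L^\infty$.*

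**(iii)** *If $a=b<0$, then for all $X,Y$,*
$$
C_{0,0}\le C_{a,a}\le(3+\pi|a|)\,C_{0,0}.
$$
*For $X=L^n$, $Y=L^\infty$, one has $C_{a,a}^{\rm rad}<\infty=C_{a,a}$.*

Thus the range in (i) is exactly the set of exponents $a\le b$ for which the radial constant is optimal for every pair of spaces. Theorem 1 also characterizes (1) for all real exponents. We write $h^\star$ for the symmetric decreasing rearrangement of $|h|$.

**Corollary 2.** *If $a>b$, then (1) never holds. If $a=b<0$, it holds if and only if $H_{0,0}:\overline X\to\overline Y$ is bounded, and boundedness of $H_{a,a}$ is not sufficient. In all other cases it holds if and only if $H_{a,b}:\overline X\to\overline Y$ is bounded.*

*For $a<b<0$, inequality (1) is also equivalent to the existence of $N<\infty$ such that*
$$
\big\||x|^{1-\delta}h^\star\big\|_Y\le N\|h\|_X,\qquad h\in X. \tag{2}
$$

The main case of Theorem 1(i) is $a>0$. It follows from a comparison theorem that involves no norms and is not restricted to power weights. Write $u\prec v$ if $\int_{B_r}u^\star\le\int_{B_r}v^\star$ for all $r>0$. We identify functions of $r\in(0,\infty)$ with radial functions on $\mathbb R^n$ through $r=|x|$.

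**Theorem 3.** *Let $V\in C^1(0,\infty)$ be positive, non-increasing and log-convex. Let $f$ be a compactly supported Lipschitz function on $\mathbb R^n$ with $V|\nabla f|\in L^1$. Then there is a radial integrable $h\ge0$ such that the function $F(r)=\int_r^\infty h(\sigma)V(\sigma)^{-1}d\sigma$ satisfies*
$$
V|\nabla F|=h\prec V|\nabla f|\qquad\text{and}\qquad W|f|\prec WF
$$
*for every radial $W\ge0$ such that $W/V$ is non-increasing.*

Besides $r^{-a}$ with $a\ge0$, admissible weights $V$ include $(1+r)^{-a}$, $e^{-r}$, and their sums and products.

As in [MO], the proof starts from $u=V|f|$. Symmetrizing the level sets of $u$ produces a lower-order term that depends on their position, and this causes the loss of constant in [MO]. We instead slice $u$ into curved layers. The shape of each layer depends on the volume of its own support, and is chosen so that the lower-order term is bounded in terms of that volume alone. A fixed-point argument produces the slicing, and the classical isoperimetric inequality then suffices.

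## 2. Preliminaries

We use the following standard facts about nonnegative functions [BS, Chapters 2 and 3].

* **(M1)** If $u\prec v$, then $\|u\|_X\le\|v\|_X$ for every r.i. space $X$.
* **(M2)** If $m$ is radial and non-increasing, then $mu\prec mu^\star$.
* **(M3)** If $u_t\prec U_t$ and each $U_t$ is radial and non-increasing, then $\int u_t\,dt\prec\int U_t\,dt$.
* **(M4)** If $A$ is a positive linear contraction on both $L^1$ and $L^\infty$, for example a conditional expectation, then $Au\prec u$.

Facts (M2) and (M3) follow from the Hardy–Littlewood inequality and the formula $\int_{B_r}u^\star=\sup_{|E|=|B_r|}\int_Eu$. We also use Minkowski's integral inequality for r.i. norms.

For radial $h\ge0$ put
$$
T_{a,b}h(r)=r^{-b}\int_r^\infty\sigma^ah(\sigma)\,d\sigma .
$$
Let $\|T_{a,b}\|$ be the best constant in $\|T_{a,b}h\|_Y\le C\|h\|_X$ for such $h$. The next lemma is from [MO, Proposition 3.8 and Remark 3.10]. We recall its proof.

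**Lemma 4.** *For all real $a,b$,*
$$
C_{a,b}^{\rm rad}=\|T_{a,b}\|=n^{-1}\omega^{-(1-\delta)/n}\|H_{a,b}\|_{\overline X\to\overline Y}.
$$

*Proof.* The second equality is the substitution $t=\omega r^n$. For radial $f$ we have $r^{-b}|f|\le T_{a,b}(r^{-a}|f'|)$, so $C^{\rm rad}_{a,b}\le\|T_{a,b}\|$.

Conversely, for $0\le h\in C_c^\infty(0,\infty)$, the test function $f(x)=\int_{|x|}^\infty\sigma^ah\,d\sigma$ gives $\|T_{a,b}h\|_Y\le C^{\rm rad}_{a,b}\|h\|_X$. If $h\ge0$ is bounded with compact support in $(0,\infty)$, mollify it in the variable $t=\omega r^n$. By (M4) this does not increase $\|h\|_X$, and the images under $T_{a,b}$ converge pointwise. The Fatou property gives the same inequality for $h$. Monotone approximation extends it to all $h\ge0$. ∎

Next we translate to infinity, as in [CW] and [MO, Proposition 3.4]. Apply (1) to $\phi(\cdot-Re_1)$, where $0\ne\phi\in C_c^\infty$. On its support $|x|=(1+o(1))R$ as $R\to\infty$. Hence, if $C_{a,b}<\infty$,
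$$
\|\phi\|_Y\le(1+o(1))\,R^{\delta}\,C_{a,b}\|\nabla\phi\|_X .
$$
Therefore
$$
C_{a,b}=\infty\ \text{ if }a>b,\qquad\text{and}\qquad C_{0,0}\le C_{a,a}\ \text{ for all }a. \tag{3}
$$

## 3. Proof of Theorem 3

Replacing $f$ by $|f|$, assume $f\ge0$. Fix $R$ with $\operatorname{supp}f\subset B_R$. Put
$$
\beta=-V'/V,\qquad u=Vf,\qquad g=V|\nabla f|,\qquad e=x/|x| .
$$
The function $\beta$ is continuous, nonnegative and non-increasing. The function $u$ is locally Lipschitz on $\mathbb R^n\setminus\{0\}$, and
$$
|\nabla u+\beta u\,e|=g\quad\text{a.e.} \tag{4}
$$

### Step 1. The profiles

For $s\ge0$ define $\varphi_s$ on $(0,\infty)$ by $\varphi_s(r)=1$ for $r\ge s$, and
$$
\frac{\varphi_s(r)}{V(r)}=\frac1{V(s)}-\beta(s)\int_r^s\frac{d\tau}{V(\tau)},\qquad0<r<s. \tag{5}
$$
For $V=r^{-a}$ this reads $\varphi_s(r)=\big((s/r)^a+a\,r/s\big)/(1+a)$.

Since $\beta$ is non-increasing and $(1/V)'=\beta/V$, the term subtracted in (5) is at most $1/V(s)-1/V(r)$. Thus $\varphi_s\ge1$. Differentiating (5) shows that $\varphi_s\in C^1(0,\infty)$ and
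$$
\varphi_s'(r)+\beta(r)\varphi_s(r)=\beta(\max\{r,s\}). \tag{6}
$$
Together with $\varphi_s\ge1$, this shows that $\varphi_s$ is non-increasing.

For fixed $r$, the value $\varphi_s(r)$ is continuous in $s$. For $0\le s\le R$,
$$
1\le\varphi_s\le\max\{1,V/V(R)\},\qquad|\varphi_s'|\le\beta\varphi_s . \tag{7}
$$

### Step 2. A curved layer-cake formula

**Claim.** *There is a locally Lipschitz function $v$ on $\mathbb R^n\setminus\{0\}$, with $0\le v\le u$, such that*
$$
u(x)=\int_0^\infty\varphi_{s(t)}(|x|)\,\mathbf 1_{\{v>t\}}(x)\,dt,
\qquad\text{where }\ \omega\,s(t)^n=|\{v>t\}|. \tag{8}
$$

Let $\mathcal S$ be the set of non-increasing functions $s:(0,\infty)\to[0,R]$, regarded as a subset of $L^1(e^{-t}dt)$. It is convex, and it is compact by Helly's selection theorem. For $s\in\mathcal S$ put
$$
\Gamma_s(t,r)=\int_0^t\varphi_{s(\tau)}(r)\,d\tau .
$$
By (7), $\Gamma_s$ is $C^1$ in $r$, and $\partial_r\Gamma_s$ is bounded on compact subsets of $[0,\infty)\times(0,\infty)$. It is also continuous and increasing in $t$, with
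$$
|\Gamma_s(t,r)-\Gamma_s(t',r)|\ge|t-t'| .
$$
Hence for each $x\ne0$ there is a unique $v_s(x)\in[0,u(x)]$ with $\Gamma_s(v_s(x),|x|)=u(x)$. Moreover,
$$
|v_s(y)-t|\le|u(y)-\Gamma_s(t,|y|)|,\qquad y\neq0,\ t\ge0. \tag{9}
$$
Taking $t=v_s(x)$ gives
$$
|v_s(y)-v_s(x)|\le|u(y)-u(x)|+|\Gamma_s(t,|x|)-\Gamma_s(t,|y|)|,
$$
so $v_s$ is locally Lipschitz away from the origin.

Since $v_s=0$ outside $B_R$, the formula
$$
\Phi(s)(t)=\big(|\{v_s>t\}|/\omega\big)^{1/n}
$$
defines a map $\Phi:\mathcal S\to\mathcal S$. We check that it is continuous.

Let $s_k\to s$ in $\mathcal S$. Every subsequence has a further subsequence converging a.e. Along it, $\Gamma_{s_k}\to\Gamma_s$ pointwise, by (7) and dominated convergence. Apply (9) to $s_k$, with $y=x$ and $t=v_s(x)$. This gives $v_{s_k}(x)\to v_s(x)$ for every $x\ne0$. Hence $|\{v_{s_k}>t\}|\to|\{v_s>t\}|$ whenever $t>0$ and $|\{v_s=t\}|=0$, which excludes only countably many $t$. It follows that $\Phi(s_k)\to\Phi(s)$ in $\mathcal S$.

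By Schauder's theorem, $\Phi$ has a fixed point $s$. Put $v=v_s$ and $\Gamma=\Gamma_s$, and take the representative $s=\Phi(s)$ at every $t$. The identity $u(x)=\Gamma(v(x),|x|)$ is then (8), and the claim is proved.

### Step 3. The gradient of $v$

Define a measure on $(0,\infty)$ by $\mu(A)=|\{t>0:s(t)\in A\}|$. It is carried by $(0,R]$. By the definition of the rearrangement,
$$
s(t)>r\iff t<v^\star(r),\qquad\text{so that}\qquad\mu((r,\infty))=v^\star(r). \tag{10}
$$
This is finite for $r>0$, because $v\le u$ is bounded outside $B_r$. Set
$$
z(r)=\int_{(r,\infty)}\beta\,d\mu=\int_0^{v^\star(r)}\beta(s(t))\,dt .
$$
Then $z$ is non-increasing and $z(r)\le\beta(r)v^\star(r)<\infty$.

By Ryff's theorem [BS, Chapter 2, Theorem 7.5], there is a measurable $\rho:B_R\to(0,R)$ that has the same distribution as $|x|$ on $B_R$ and satisfies $v=v^\star\circ\rho$ a.e. We show that
$$
|\nabla v|\le g+z\circ\rho\quad\text{a.e. in }B_R. \tag{11}
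$$
Fix $x\ne0$ at which $u$ and $v$ are differentiable, (4) holds, and $t:=v(x)=v^\star(\rho(x))$. Both sides of (9) vanish at $y=x$. Letting $y\to x$, and then using $u(x)=\Gamma(t,|x|)$ and (6), we obtain
$$
\begin{aligned}
|\nabla v(x)|&\le\big|\nabla u(x)-\partial_r\Gamma(t,|x|)\,e\big|\\
&=\big|(\nabla u+\beta u\,e)(x)-(\partial_r\Gamma+\beta\Gamma)(t,|x|)\,e\big|\\
&\le g(x)+\int_0^t\beta(\max\{|x|,s(\tau)\})\,d\tau\\
&\le g(x)+z(\rho(x)).
\end{aligned}
$$
This proves (11).

### Step 4. Isoperimetry

By the Radon–Nikodym theorem there is a radial integrable $h\ge0$, vanishing outside $B_R$, such that
$$
\int_{\{|x|\in A\}}h\,dx=\int_{\{\rho\in A\}}g\,dx\qquad\text{for all Borel }A\subset(0,R). \tag{12}
$$
This is a form of the pseudo-rearrangement of [AT] and the relative rearrangement of [R], which is also used in [MO]. The function $h\circ\rho$ is the conditional expectation of $g$ given $\rho$, and it is equimeasurable with $x\mapsto h(|x|)$. Hence $h\prec g$ by (M4).

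For $t>0$, the set $\{v>t\}$ is bounded and open, and its boundary lies in $\{v=t\}\cup\{0\}$. Since $n\geq2$, the isoperimetric inequality gives
$$
\mathcal H^{n-1}(\{v=t\})\ge n\omega\,s(t)^{n-1}.
$$
Let $0<r_1<r_2\le R$. Up to a null set,
$$
D:=\{v^\star(r_2)<v<v^\star(r_1)\}\subset\{r_1<\rho<r_2\}.
$$
By (10), the coarea formula, (11) and (12),
$$
\begin{aligned}
n\omega\int_{(r_1,r_2]}\sigma^{n-1}d\mu(\sigma)
&=n\omega\int_{v^\star(r_2)}^{v^\star(r_1)}s(t)^{n-1}dt
\le\int_D|\nabla v|\,dx\\
&\le n\omega\int_{r_1}^{r_2}\big(h(\sigma)+z(\sigma)\big)\sigma^{n-1}d\sigma .
\end{aligned}
$$
Since $r_1,r_2$ are arbitrary, we obtain an inequality of locally finite measures on $(0,R]$:
$$
d\mu\le(h+z)\,d\sigma. \tag{13}
$$

### Step 5. Conclusion

Replace each set $\{v>t\}$ in (8) by the centered ball of the same volume, and put
$$
U(r)=\int_0^\infty\varphi_{s(t)}(r)\,\mathbf 1_{\{r<s(t)\}}\,dt=\int_{(r,\infty)}\varphi_\sigma(r)\,d\mu(\sigma).
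$$
For $0<r<R$, formula (5), Tonelli's theorem and (13) give
$$
\frac{U(r)}{V(r)}=\int_{(r,R]}\frac{d\mu}{V}-\int_r^R\frac{z(\tau)}{V(\tau)}\,d\tau\le\int_r^R\frac{h(\tau)}{V(\tau)}\,d\tau=F(r).
$$
All these integrals are finite. For $r\ge R$, both $U$ and $F$ vanish.

Finally, let $m=W/V$. Each $m\varphi_{s(t)}$ is radial and non-increasing, so (M2) gives
$$
m\varphi_{s(t)}\mathbf 1_{\{v>t\}}\prec m\varphi_{s(t)}\mathbf 1_{B_{s(t)}} .
$$
By (8) and (M3), $Wf=mu\prec mU\le WF$. ∎

## 4. Proof of Theorem 1(i)

From now on, when proving upper bounds, we take $f\in C_c^\infty(\mathbb R^n)$ and assume that $g=|x|^{-a}|\nabla f|$ belongs to $X$. Since $g$ has compact support, it is integrable. By Lemma 4 and (M1), it suffices to find a radial $h\ge0$ with
$$
h\prec g,\qquad|x|^{-b}|f|\prec T_{a,b}h. \tag{14}
$$

**Case $0\le a\le b$.** Apply Theorem 3 with $V=r^{-a}$ and $W=r^{-b}$.

**Case $a<0\le b$.** This case is contained in [MO, Proposition 3.8]. We recall the argument, which uses the following weighted isoperimetric inequality ([ABCMP, Theorem 1.1]; see [Cs] for $n=2$). If $\kappa\ge0$ and $E$ is a bounded set of finite perimeter with $|E|=|B_s|$, then
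$$
\int_{\partial^*E}|x|^\kappa\,d\mathcal H^{n-1}\ge n\omega\,s^{n-1+\kappa}.
$$
Take $v=|f|$, and define $s(t),\mu,\rho,h$ from $v$ and $g$ as in Section 3. With $\kappa=-a$ we have $|x|^\kappa|\nabla v|=g$ a.e., and the computation in Step 4 gives $\sigma^{-a}d\mu\le h\,d\sigma$. Thus $f^\star(r)\le\int_r^\infty\sigma^ah\,d\sigma$, and (14) follows from (M2).

**Case $\delta\ge1$, $b$ arbitrary.** Integration along rays, as in [MO, Remark 5.9], gives
$$
|f(x)|\le|x|^{a+1}\int_1^\infty\lambda^ag(\lambda x)\,d\lambda . \tag{15}
$$
Since $|x|^{1-\delta}$ is non-increasing, (M2) and (M3) yield
$$
|x|^{-b}|f|\prec|x|^{1-\delta}\int_1^\infty\lambda^ag^\star(\lambda x)\,d\lambda=T_{a,b}\,g^\star . \tag{16}
$$
This is (14) with $h=g^\star$. ∎

## 5. Proof of Theorem 1(ii)

Let $N\in(0,\infty]$ be the best constant in (2). If $a\le0$, then
$$
T_{a,b}\big[h^\star(\cdot/2)\big](r)\ge r^{-b}\int_r^{2r}\sigma^ah^\star(\sigma/2)\,d\sigma\ge2^ar^{1-\delta}h^\star(r).
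$$
Also $h^\star(\cdot/2)\prec2^nh$. By Lemma 4,
$$
N\le2^{n-a}\,C_{a,b}^{\rm rad}\qquad(a\le0). \tag{17}
$$

In the rest of this section, $b<0$, $0<\delta<1$ and $\alpha=(1-\delta)/n$. The letter $K$ denotes positive constants depending only on $n$ and $b$. Note that $b-1<a<0$.

### The upper bound

For a cube $Q$, let $\ell(Q)$ be its side length and $g_Q$ the mean of $g$ over $Q$. For a countable family $\mathcal P$ of disjoint cubes, put
$$
S_{\mathcal P}g=\sum_{Q\in\mathcal P}\ell(Q)^{1-\delta}g_Q\mathbf 1_Q .
$$

**Lemma 5.** *For every such family and every $0\le g\in X$, one has $\|S_{\mathcal P}g\|_Y\le2\omega^\alpha N\|g\|_X$.*

*Proof.* By the Fatou property we may assume that $\mathcal P=\{Q_1,\dots,Q_J\}$ is finite. Order it so that $g_{Q_1}\ge\dots\ge g_{Q_J}$. Put $t_j=\sum_{i\le j}|Q_i|$ and
$$
A_j=\{t_{j-1}\le\omega|x|^n<t_j\},\qquad h=\sum_jg_{Q_j}\mathbf 1_{A_j}.
$$
Then $h=h^\star$ a.e., and $h\prec g$ by (M4). The mean of $(\omega|x|^n)^\alpha$ over $A_j$ is
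$$
\frac1{|Q_j|}\int_{t_{j-1}}^{t_j}t^\alpha dt\ge\frac{|Q_j|^\alpha}{1+\alpha}\ge\frac12\,\ell(Q_j)^{1-\delta}.
$$
Now $S_{\mathcal P}g$ is equimeasurable with $\sum_j\ell(Q_j)^{1-\delta}g_{Q_j}\mathbf 1_{A_j}$. On each $A_j$, this function is at most the mean of $2\omega^\alpha|x|^{1-\delta}h$ over $A_j$. By (M4), $S_{\mathcal P}g\prec2\omega^\alpha|x|^{1-\delta}h$, and (2) completes the proof. ∎

For each $k\in\mathbb Z$, divide $[-2^{k+1},2^{k+1})^n\setminus[-2^k,2^k)^n$ into half-open cubes of side $2^k$. This gives a partition $\mathcal W$ of $\mathbb R^n\setminus\{0\}$ such that
$$
\ell(Q)\le|x|\le2\sqrt n\,\ell(Q)\qquad\text{for }x\in Q\in\mathcal W. \tag{18}
$$
Let $\mathcal W_j$ be obtained by dividing each cube of $\mathcal W$ into $2^{jn}$ equal cubes. Fix $x\in Q\in\mathcal W$, and let $Q_j\in\mathcal W_j$ contain $x$. The $L^1$ Poincaré inequality on cubes gives the standard telescoping estimate
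$$
|f(x)-f_Q|\le\sum_{j\ge0}|f_{Q_{j+1}}-f_{Q_j}|\le K\sum_{j\ge0}\ell(Q_j)\,|\nabla f|_{Q_j}.
$$
By (18), $|x|^{-b}|\nabla f(y)|\le K\ell(Q)^{-\delta}g(y)$ for $y\in Q$. Since $\ell(Q)=2^j\ell(Q_j)$, it follows that
$$
|x|^{-b}|f(x)-f_Q|\le K\sum_{j\ge0}2^{-j\delta}S_{\mathcal W_j}g(x). \tag{19}
$$

To estimate $f_Q$, average (15) over $Q$. Write $\lambda Q=\{\lambda y:y\in Q\}$ and $\lambda\mathcal W=\{\lambda Q:Q\in\mathcal W\}$. Using (18), we get
$$
|x|^{-b}|f_Q|\le K\ell(Q)^{1-\delta}\int_1^\infty\lambda^ag_{\lambda Q}\,d\lambda
=K\int_1^\infty\lambda^{b-1}(S_{\lambda\mathcal W}g)(\lambda x)\,d\lambda . \tag{20}
$$
For $\lambda\ge1$, the dilation $\phi\mapsto\phi(\lambda\,\cdot)$ does not increase any r.i. norm. Also $\sum_{j\ge0}2^{-j\delta}\le2/\delta$. Hence (19), (20) and Lemma 5 give
$$
\big\||x|^{-b}f\big\|_Y\le K\Big(\frac2\delta+\frac1{|b|}\Big)N\|g\|_X .
$$
With (17), and after enlarging $K$ at each step, this yields
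$$
C_{a,b}\le\frac K\delta\,N\qquad\text{and}\qquad C_{a,b}\le\frac K\delta\,C_{a,b}^{\rm rad}. \tag{21}
$$

### Optimality of the order $1/\delta$

Take $Y=L^\infty$, and let $X$ be weak $L^{1/\alpha}$ with the norm
$$
\|h\|_X=\sup_{0<|E|<\infty}|E|^{\alpha-1}\int_E|h|\,dx .
$$
If $h\ge0$ is radial and $\|h\|_X\le1$, then
$$
\int_r^{2r}\sigma^ah\,d\sigma\le\frac{r^{a+1-n}}{n\omega}\int_{B_{2r}}h\,dx\le Kr^b .
$$
Summing over dyadic intervals and using $b<0$ gives $T_{a,b}h\le K$. Thus $C_{a,b}^{\rm rad}\le K$.

For $0<\tau<1/2$, let
$$
f_\tau(x)=\delta^{-1}\big(2^{-\delta}-\max\{|x-e_1|,\tau\}^\delta\big)_+ .
$$
Then $|\nabla f_\tau|\le|x-e_1|^{\delta-1}$, so $\|\nabla f_\tau\|_X\le\omega^\alpha/(1-\alpha)\le K$. Mollifications of $f_\tau$ satisfy the same bound and converge uniformly. They are eventually supported in $B_2$, where $|x|^{-a}\le K$. Therefore $f_\tau(e_1)\le KC_{a,b}$. Letting $\tau\downarrow0$ gives $C_{a,b}\ge1/(2K\delta)$.

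For this pair, then, $C_{a,b}/C_{a,b}^{\rm rad}\ge c(n,b)/\delta$ with $c(n,b)>0$.

### Strict inequality

Symmetry breaking for Lebesgue norms is well known [CW, FS, CM]. The following short example covers every $(a,b)$ under consideration.

Let $p=n/(1-\delta)$, $p'=p/(p-1)$, $X=L^p$, $Y=L^\infty$ and $\gamma=p'|b|$. Since $(a-(n-1)/p)p'=-\gamma-1$, Hölder's inequality gives
$$
T_{a,b}h(r)\le r^{-b}\Big(\int_r^\infty\sigma^{-\gamma-1}d\sigma\Big)^{1/p'}(n\omega)^{-1/p}\|h\|_{L^p}.
$$
Hence
$$
C_{a,b}^{\rm rad}\le(n\omega\gamma^{p-1})^{-1/p}. \tag{22}
$$
This computation is also valid for $\delta=0$.

Put $I(\phi)=\int|x|^{-ap}|\nabla\phi|^p\,dx$ and $G(x)=\min\{1,|x|^{-\gamma}\}$. Direct calculation gives
$$
|x|^{-ap}|\nabla G|^{p-2}\nabla G=-\gamma^{p-1}\frac{x}{|x|^n}\mathbf 1_{\{|x|>1\}},\qquad I(G)=n\omega\gamma^{p-1}.
$$
Choose $\zeta\in C_c^\infty(\mathbb R^n)$ with $\zeta(e_1)=0$ and $\int_{\partial B_1}\zeta\,d\mathcal H^{n-1}>0$. Then
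$$
\frac d{d\varepsilon}I(G-\varepsilon\zeta)\Big|_{\varepsilon=0}=-p\gamma^{p-1}\int_{\partial B_1}\zeta\,d\mathcal H^{n-1}<0 .
$$
For small $\varepsilon>0$, the function $\phi=G-\varepsilon\zeta$ therefore satisfies $\phi(e_1)=1$ and $I(\phi)<I(G)$.

For $0<\tau<1$, the function $(\phi-\tau)_+$ is Lipschitz with compact support. Its mollifications converge uniformly and in $W^{1,p}$, and $|x|^{-a}$ is locally bounded. Hence $1-\tau\le C_{a,b}I(\phi)^{1/p}$. Letting $\tau\downarrow0$ and using (22), we find
$$
C_{a,b}\ge I(\phi)^{-1/p}>I(G)^{-1/p}\ge C_{a,b}^{\rm rad}.
$$
Finally, $C_{a,b}<\infty$ by (21) and (22). ∎

## 6. Proof of Theorem 1(iii) and Corollary 2

Let $a=b<0$. The lower bound $C_{0,0}\le C_{a,a}$ is in (3). For the upper bound we split off the spherical mean, as in [CKN].

Let $\bar f(x)$ be the mean of $f$ over the sphere of radius $|x|$. It is an average of rotations of $f$. Hence it belongs to $C_c^\infty$, and $\||x|^{-a}\nabla\bar f\|_X\le\|g\|_X$. Since $a<0$, we have $T_{a,a}h\le T_{0,0}h$ for $h\ge0$. Lemma 4 gives
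$$
\big\||x|^{-a}\bar f\big\|_Y\le C_{0,0}\|g\|_X. \tag{23}
$$

For $0\le\theta\le\pi$, let $A_\theta g(x)$ be the mean of $g(x\cos\theta+\xi\sin\theta)$ over the sphere $\{\xi\perp x:|\xi|=|x|\}$. The operator $A_\theta$ is positive and preserves constants. By rotation invariance it also preserves integrals. Thus $\|A_\theta g\|_X\le\|g\|_X$ by (M4).

For $y=x\cos\theta'+\xi\sin\theta'$ with $0\le\theta'\le\pi$, integration along a great circle gives
$$
|f(x)-f(y)|\le|x|\int_0^\pi|\nabla f(x\cos\theta+\xi\sin\theta)|\,d\theta .
$$
When $y$ is uniformly distributed on the sphere of radius $|x|$, the vector $\xi$ is uniformly distributed on its sphere. Averaging over $y$ yields
$$
|x|^{-a-1}|f-\bar f|\le\int_0^\pi A_\theta g\,d\theta .
$$

Put $w=|x|^{-a}(f-\bar f)$. It has compact support, and it is Lipschitz because $a<0$ and $|f-\bar f|\le2\|\nabla f\|_\infty|x|$. Moreover,
$$
|\nabla w|\le g+|x|^{-a}|\nabla\bar f|+|a|\int_0^\pi A_\theta g\,d\theta .
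$$
Theorem 3 with $V=W=1$, together with Lemma 4, gives
$$
\|w\|_Y\le C_{0,0}\|\nabla w\|_X\le(2+\pi|a|)\,C_{0,0}\|g\|_X .
$$
Adding (23) proves $C_{a,a}\le(3+\pi|a|)C_{0,0}$.

Now take $X=L^n$ and $Y=L^\infty$. By (22) with $\delta=0$, we have $C_{a,a}^{\rm rad}<\infty$. The inequality $\|f\|_\infty\le C\|\nabla f\|_{L^n}$ fails for $n\ge2$, so $C_{a,a}\ge C_{0,0}=\infty$. This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* The first paragraph follows from (3), Lemma 4 and Theorem 1.

Let $a<b<0$. By (17), inequality (1) implies (2). If $\delta<1$, the converse is (21). If $\delta\ge1$, then $r^{1-\delta}g^\star(r)$ is non-increasing, so
$$
T_{a,b}\,g^\star(r)=r^{-b}\int_r^\infty\sigma^{b-1}\,\sigma^{1-\delta}g^\star(\sigma)\,d\sigma\le\frac1{|b|}\,r^{1-\delta}g^\star(r).
$$
By (16), $C_{a,b}\le N/|b|$. ∎

## 7. Two consequences

**General weights.** Let $V$ and $W$ be as in Theorem 3. For all r.i. spaces $X,Y$, the best constant in
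$$
\|Wf\|_Y\le C\|V\nabla f\|_X
$$
over compactly supported Lipschitz $f$ equals the norm, from $X$ to $Y$, of the operator
$$
h\mapsto W(r)\int_r^\infty\frac{h(\sigma)}{V(\sigma)}\,d\sigma
$$
on nonnegative radial functions. The upper bound is Theorem 3 with (M1). For the lower bound, test with $f(x)=\int_{|x|}^\infty h/V\,d\sigma$, where $h\geq0$ is bounded and compactly supported in $(0,\infty)$, and use the Fatou property.

**A sharp critical inequality.** Let $1\le p<n$, $a=n/p-1$, $a\le b<n$ and $q=n/b$. Let $u^*$ denote the decreasing rearrangement on $(0,\infty)$, and use the norms
$$
\|u\|_{L^{p,1}}=\int_0^\infty u^*(t)\,t^{1/p-1}dt,\qquad\|u\|_{L^{q,\infty}}=\sup_{t>0}\,t^{1/q-1}\int_0^tu^*(s)\,ds .
$$
By [MO, Proposition 5.6], the norm of $H_{a,b}$ between these spaces is $n/(n-b)$. Theorem 1(i) therefore gives
$$
\big\||x|^{-b}f\big\|_{L^{q,\infty}}\le\frac{1}{(n-b)\,\omega^{(1-\delta)/n}}\,\big\||x|^{-a}\nabla f\big\|_{L^{p,1}},
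$$
and this constant is optimal. For $\delta<1$, the bound in [MO] has an additional factor greater than one.
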